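\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{The pair correlation of $\alpha n+g(n)$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real $\alpha$ and all Hardy field functions $g(x)=o(x^{1/5})$ for which $(\alpha n+g(n))_{n=1}^{\infty}$ has Poissonian pair correlation modulo one. The property holds for every $\alpha$ precisely when $|g(x)|\gg(\log x)^2$, and for some $\alpha$ precisely when $g$ is not of the form $c+O(1/x)$.
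\end{abstract}
\maketitle

\section{Introduction}

Let $\|x\|$ be the distance from $x$ to $\Z$. For a real sequence $(x_n)_{n=1}^\infty$ and $s>0$, put
\[
R_N(s)=\frac1N\#\Bigl\{1\le m\ne n\le N:\ \|x_m-x_n\|\le\frac sN\Bigr\}.
\]
The sequence has \emph{Poissonian pair correlation} (PPC) when $R_N(s)\to2s$ for every $s>0$.

Yesha \cite{Yesha} proved that $\alpha n+\beta\log n$ has PPC if $\beta\ne0$ and $\alpha$ is a non-Liouville irrational. Tan, Zhang and Zhou \cite{TZZ} then found the exact set of admissible $\alpha$ for that sequence. We solve the same problem for
\[
x_n=\alpha n+g(n),
\]
where $g$ may decay at any rate or grow like a small power. We take $g:[1,\infty)\to\R$ to be a \emph{Hardy function}: its germ at infinity lies in a field of germs of smooth functions which is closed under differentiation. This includes all functions built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. Write
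\[
G(x)=x|g'(x)|,\qquad T(x)=x^2|g'(x)|.
\]

\begin{thm}\label{thm:main}
Let $\alpha\in\R$, and let $g$ be a Hardy function with $g(x)=o(x^{1/5})$. Then $x_n=\alpha n+g(n)$ has PPC if and only if both of the following conditions hold.
\begin{enumerate}
\item[(C1)] $\inf_{q\in\mathbb N}\bigl(qG(x)+x\|q\alpha\|\bigr)\to\infty$ as $x\to\infty$.
\item[(C2)] $\log T(x)=o(qG(x))$ as $x\to\infty$ through the real numbers for which $\alpha+g'(x)$ is rational, where $q$ is the denominator of $\alpha+g'(x)$.
\end{enumerate}
\end{thm}

Here and below, fractions are in lowest terms. The theorem gives two sharp thresholds for the size of the perturbation.

\begin{cor}\label{cor:thresholds}
Let $g$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If $|g(x)|\gg(\log x)^2$ for large $x$, then $\alpha n+g(n)$ has PPC for every real $\alpha$. Otherwise PPC fails for a residual set of $\alpha$.
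\item[(ii)] If $g(x)=c+O(1/x)$ for a constant $c$, then PPC fails for every $\alpha$. Otherwise it holds for every badly approximable $\alpha$.
\end{enumerate}
\end{cor}

For the most familiar perturbations the criterion reads as follows.

\begin{cor}\label{cor:examples}
Let $\beta\ne0$.
\begin{enumerate}
\item[(i)] For $0<\theta<1/5$, the sequence $\alpha n+\beta n^\theta$ has PPC for every real $\alpha$.
\item[(ii)] For $0<\sigma<1$, the sequence $\alpha n+\beta n^{-\sigma}$ has PPC if and only if $q^{1/\sigma}\|q\alpha\|\to\infty$ as $q\to\infty$, and
\[
\Bigl(\frac q{\log q}\Bigr)^{1+1/\sigma}\Bigl|\alpha-\frac pq\Bigr|\to\infty
\quad\text{as }\frac pq\to\alpha\text{ with }\beta\Bigl(\frac pq-\alpha\Bigr)<0.
\]
\item[(iii)] For $A\ge1$ and irrational $\alpha$, the sequence $\alpha n+\beta(\log n)^A$ has PPC if and only if
\[
\Bigl(\log\frac1{|\alpha-p/q|}\Bigr)^{2-A}=o(q)
\quad\text{as }\frac pq\to\alpha\text{ with }\beta\Bigl(\frac pq-\alpha\Bigr)>0.
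\]
\end{enumerate}
\end{cor}

The case $A=1$ of (iii) is the criterion of \cite{TZZ}, which contains the theorem of \cite{Yesha}. By (i), (ii) and Roth's theorem, $\alpha n+\beta n^\theta$ has PPC for every algebraic irrational $\alpha$ and every nonzero $\theta\in(-1,1/5)$. The endpoint $-1$ is best possible.

The exponent $1/5$, on the other hand, is a limitation of our method. We expect the criterion to remain valid for $g(x)=o(x^{1/2})$, but we have not proved this, and it is open even for $\alpha=0$. It fails for $x_n=\sqrt n$, because of the perfect squares.

By Dirichlet's theorem, the infimum in (C1) is at most $2\sqrt{T(x)}$ for large $x$. Hence (C1) forces $T(x)\to\infty$, and then $g'$ has a constant sign for large $x$. Both sides of Theorem \ref{thm:main} are invariant under $(\alpha,g)\mapsto(-\alpha,-g)$. Whenever $T(x)\to\infty$ we therefore assume that $g'>0$.

\subsection{Background}

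The Kronecker sequence $\alpha n$ never has PPC (see \cite{LS}). It can acquire the property almost surely after a small random perturbation \cite{LR,SW}. The results of \cite{Yesha,TZZ} show that the deterministic perturbation $\beta\log n$ has the same effect, unless $\alpha$ is exponentially well approximable from one side. We know of no earlier PPC result for $\alpha n+g(n)$ with a prescribed irrational $\alpha$ and any other sublinear Hardy function $g$.

More is known without the linear term. Lutsko, Sourmelidis and Technau \cite{LST} proved PPC for $\beta n^\theta$ with $0<\theta<14/41$. The range was extended to $43/117$ by Radziwi\l\l{} and Shubin \cite{RS}, and to $77/208$ by Wang \cite{Wang}. Thus Corollary \ref{cor:examples}(i) is not new for $\alpha=0$. Lutsko and Technau \cite{LT} showed that $\beta(\log n)^A$ has Poissonian correlations of all orders for $A>1$. By Corollary \ref{cor:thresholds}, its PPC survives the addition of an arbitrary linear term exactly when $A\ge2$.

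\subsection{Outline of the argument and organisation of the paper}

Section \ref{sec:aux} collects facts about Hardy functions, lattices and exponential sums. The main work is in Section \ref{sec:mean}, where we evaluate the mean square of smooth Weyl sums. As in \cite{LST,LT}, we apply Poisson summation and stationary phase, and separate the diagonal from the off-diagonal terms. The linear term $\alpha n$ makes the resulting sums run over a planar lattice of essentially arbitrary shape.

The diagonal is a Riemann sum over this lattice of a function with a singularity at the origin. Condition (C1) makes the rescaled lattice dense, and (C2) controls the multiples of its shortest vector. The observation that a single rational slope causes a one-sided logarithmic obstruction is due to \cite{TZZ} in the case $g=\beta\log x$.

For the off-diagonal terms we use two estimates. If the lattice has a very short vector, we apply the second derivative test in its direction. This is related to the splitting into progressions in \cite{Yesha}. Otherwise we difference along lattice vectors, as is done qualitatively in \cite{TZZ}, and then apply Poisson summation in two variables. This is the two-dimensional form of van der Corput's method (see \cite{GK}). For perturbations of power growth it turns out that \emph{every} directional derivative of the phase has nonsingular Hessian, so the two estimates together cover all lattices without loss.

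Sections \ref{sec:bulk} and \ref{sec:small} pass from Weyl sums to pair counts. Section \ref{sec:nec} shows that the conditions are necessary, and Section \ref{sec:proof} completes the proofs.

We write $e(x)=e^{2\pi ix}$. Implied constants may depend on the sequence, on $s$ and on fixed test functions.

\section{Auxiliary lemmas}\label{sec:aux}

The first lemma records the regularity of $g$ that we need. Let $D=x\frac d{dx}$.

\begin{lem}\label{lem:hardy}
Let $g$ be as in Theorem \ref{thm:main}, suppose that $T(x)\to\infty$, and put $\vartheta=DG/G$.
\begin{enumerate}
\item[(i)] $G$ has a limit in $[0,\infty]$, and $G(x)=o(x^{1/5})$. There is $\theta\in[-1,1/5]$ such that $\vartheta\to\theta$ and $G(x)=x^{\theta+o(1)}$. Moreover, $D^j\vartheta\to0$ for all $j\ge1$.
\item[(ii)] If $G\to\infty$, then $\vartheta(x)\ge(\log x)^{-2}$ for large $x$, and both $D\vartheta$ and $D^2\vartheta$ are $o(\vartheta)$.
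\end{enumerate}
\end{lem}

\begin{proof}
Every element of a Hardy field has a limit in $[-\infty,\infty]$, and the field may be enlarged to contain $\R$, $x$ and $\log x$ (see \cite{Rosenlicht}). This has two consequences for an element $u$ of the field. If $u>0$, then $Du/u$ and $\log u/\log x$ have the same limit, by l'H\^opital's rule. If $u$ is bounded, then $Du\to0$, since otherwise integration would give $|u|\gg\log x$.

If $G^5/x$ had a nonzero limit, then $g'\gg x^{-4/5}$, contrary to $g=o(x^{1/5})$. So $G=o(x^{1/5})$. Since also $G\ge1/x$ for large $x$, part (i) follows from the two consequences above.

If $\vartheta\log^2x$ were bounded above, then so would be $\log G$, as $(\log G)'=\vartheta/x$. In (ii) we therefore have $(\log x)^{-2}\le\vartheta\le1$ for large $x$. Hence $\log\vartheta/\log x\to0$, so $D\vartheta/\vartheta\to0$. Finally, $D^2\vartheta/\vartheta=D(D\vartheta/\vartheta)+(D\vartheta/\vartheta)^2\to0$.
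\end{proof}

Let $\Lambda\subset\R^2$ be a lattice of covolume $1/P$, with a shortest nonzero vector $z_0$ of length $\lambda$. Then $\Lambda$ consists of progressions with step $z_0$, lying on parallel lines at consecutive distances
\[
h=\frac1{P\lambda}.
\]
We call $h$ the \emph{mesh} of $\Lambda$.

\begin{lem}\label{lem:lattice}
The following hold with absolute implied constants.
\begin{enumerate}
\item[(i)] We have $\lambda\le2h/\sqrt3$. Every point of $\R^2$ is within $h$ of $\Lambda$, and $\Lambda$ has a fundamental domain of diameter $O(h)$.
\item[(ii)] The disc $|z|\le R$ contains $\gg PR^2$ points of $\Lambda$, and $O(PR^2)$ points of $\Lambda\setminus\Z z_0$.
\item[(iii)] This disc contains $O(1+hR+R^2/P)$ points of the dual lattice $\Lambda^*$.
\end{enumerate}
In particular, if $h\ll1$, then a fixed bounded set contains $O(P)$ points of $\Lambda$.
\end{lem}

\begin{proof}
A line adjacent to $\R z_0$ contains a lattice point of length at most $(h^2+\lambda^2/4)^{1/2}$. This length is at least $\lambda$, and (i) follows. The disc meets at most $2R/h$ lines other than $\R z_0$, and none unless $R\ge h$. Each of them contributes $O(R/\lambda)$ points. For the lower bound, some translate of the disc of radius $R/2$ contains at least $\pi PR^2/4$ lattice points, and we subtract one of them from all of them. Finally, $\Lambda^*$ is a rotation of $P\Lambda$, so it has covolume $P$ and shortest length $1/h$. Thus (iii) follows from (ii).
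\end{proof}

We will use two standard bounds for exponential sums. We prove the first in order to display its dependence on the lattice.

\begin{lem}\label{lem:hessian}
Let $\Psi$ be smooth and supported in a compact rectangle $K\subset\R^2$. Let $\varphi$ be real and smooth on a fixed neighbourhood of $K$, with $|\det\nabla^2\varphi|\ge c>0$ on $K$. If $h\ll1$ and $R>0$, then
\[
\sum_{z\in\Lambda}\Psi(z)e(R\varphi(z))\ll P\Bigl(\frac1R+h+\frac RP\Bigr).
\]
The implied constant depends only on $K$, $c$, and bounds for $h$ and for finitely many derivatives of $\Psi$ and $\varphi$.
\end{lem}

\begin{proof}
The bound is trivial for $R<1$, so let $R\ge1$. After a partition of unity, we may assume that $|\nabla\varphi(z+y)-\nabla\varphi(z)|\gg|y|$ whenever $z$ and $z+y$ lie in the support of $\Psi$. By Poisson summation the sum is $P\sum_{\mu\in\Lambda^*}J(\mu)$, where $J(\mu)=\int\Psi(z)e(R\varphi(z)-\mu\cdot z)\,dz$. Integration by parts in $z$ gives
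\[
|J(\mu)|^2\le\int\Bigl|\int\Psi(z+y)\overline{\Psi(z)}\,e\bigl(R\varphi(z+y)-R\varphi(z)\bigr)dz\Bigr|dy
\ll\int\frac{dy}{(1+R|y|)^3}\ll R^{-2}.
\]
It also gives $J(\mu)\ll|\mu|^{-3}$ when $|\mu|$ exceeds a large multiple of $R$. Now sum over $\mu$ in dyadic ranges, using Lemma \ref{lem:lattice}(iii).
\end{proof}

The second is the second derivative test \cite[Theorem 5.9]{Titchmarsh}, combined with partial summation.

\begin{lem}\label{lem:vdc}
Let $f$ be a real $C^2$ function on an interval of length at most $H$, where $H\ge1$, and suppose that $|f''|\asymp\mu>0$ there. If $\Psi$ has supremum norm and total variation $O(1)$, then the sum of $\Psi(j)e(f(j))$ over the integers $j$ in the interval is $O(H\mu^{1/2}+\mu^{-1/2})$.
\end{lem}

\section{A mean square estimate}\label{sec:mean}

Throughout this section we assume that $T(x)\to\infty$. Let $N$ be a large real parameter, and abbreviate $G=G(N)$ and $T=T(N)=NG$. Fix a real $w\in C_c^\infty((0,\infty))$, and put
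\[
S(k)=\sum_nw\Bigl(\frac nN\Bigr)e(kx_n).
\]

\begin{prop}\label{prop:mean}
Assume (C1) and (C2). For every continuous, compactly supported $F:\R\to\R$,
\[
\lim_{N\to\infty}\frac1{N^2}\sum_{k\ge1}F\Bigl(\frac kN\Bigr)|S(k)|^2=\int_0^\infty F(a)\,da\int_0^\infty w(t)^2\,dt.
\]
\end{prop}

\subsection{Stationary phase}\label{sub:phase}

This subsection uses neither (C1) nor (C2). Let
\[
\gamma(t)=\frac{g(Nt)-g(N)}G,\qquad\text{so that}\qquad
\gamma'(1)=1,\quad\frac{t\gamma''(t)}{\gamma'(t)}=\vartheta(Nt)-1.
\]
By Lemma \ref{lem:hardy}, $\gamma'(t)\to t^{\theta-1}$ as $N\to\infty$, with all derivatives, uniformly on compact subsets of $(0,\infty)$. In the same sense, the inverse function $t(v)$ of $\gamma'$ tends to $v^{-\Theta}$, where $\Theta=1/(1-\theta)$. Define
\[
\psi(v)=-t'(v),\qquad\Phi(a,b)=a\gamma(t(b/a))-b\,t(b/a).
\]
The function $\Phi$ is homogeneous of degree one. Writing $\partial_u$ for the derivative along $u=(u_1,u_2)$, we have
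\begin{equation}\label{eq:Phi}
\partial_b\Phi(a,b)=-t(b/a),\qquad\partial_u^2\Phi(a,b)=a^{-3}\psi(b/a)(u_1b-u_2a)^2.
\end{equation}

Poisson summation gives
\begin{equation}\label{eq:poisson}
\frac{e(-kg(N))}NS(k)=\sum_{r\in\Z}I(\xi_{k,r}),\qquad I(a,b)=\int w(t)e(a\gamma(t)-bt)\,dt,
\end{equation}
where
\[
\xi_{k,r}=\bigl(kG,\,N(r-k\alpha)\bigr).
\]
The points $\xi_{k,r}$ with $k,r\in\Z$ form a lattice $\cL$ of covolume $T$. Let $\ell$ be the length of its shortest nonzero vector. Nonzero vectors with $k=0$ have length at least $N$. Hence $\ell\ge G$, and
\begin{equation}\label{eq:ell}
\text{(C1) holds if and only if }\ell\to\infty.
\end{equation}

Fix a compact interval $V\subset(0,\infty)$ whose interior contains $t^{\theta-1}$ for all $t$ in the support of $w$. Put $W(v)=w(t(v))\psi(v)^{1/2}$ for $v\in V$, and $W(v)=0$ otherwise. For large $N$ the function $W$ is smooth, its derivatives are bounded uniformly in $N$, and $\int W^2=\int w^2$. For every $\xi=(a,b)$ with $a>0$,
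\begin{equation}\label{eq:stationary}
I(\xi)=I_0(\xi)+O(|\xi|^{-3/2}),\qquad I_0(\xi)=a^{-1/2}W(b/a)\,e\bigl(\Phi(a,b)-\tfrac18\bigr),
\end{equation}
where $I_0(\xi)=0$ if $b/a\notin V$. For $b/a\in V$ this is the stationary phase formula \cite[Theorem 7.7.5]{Hormander}. For $b/a\notin V$ we have $|a\gamma'(t)-b|\gg|\xi|$ on the support of $w$, and integration by parts gives $I(\xi)\ll\min(1,|\xi|^{-2})$.

Now fix a real $F\in C_c^\infty(\R)$ and write
\begin{equation}\label{eq:split}
\sum_{k\ge1}F\Bigl(\frac kN\Bigr)\Bigl|\sum_rI_0(\xi_{k,r})\Bigr|^2=\cD+2\operatorname{Re}\cE,
\end{equation}
where
\[
\cD=\sum_{\substack{(a,b)\in\cL\\a>0}}F\Bigl(\frac aT\Bigr)\frac{W(b/a)^2}a,\qquad
\cE=\sum_{d\ge1}\sum_{\substack{(a,b)\in\cL\\a>0}}F\Bigl(\frac aT\Bigr)I_0(a,b)\overline{I_0(a,b+dN)}.
\]

\subsection{The diagonal terms}

\begin{lem}\label{lem:diag}
Under (C1) and (C2), we have $\cD\to\int_0^\infty F\cdot\int w^2$.
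\end{lem}

\begin{proof}
Let $0<\eta<1$. Write $F=F_1+F_2$, with smooth $F_i$ satisfying $|F_i|\le|F|$, where $F_1$ vanishes on $[0,\eta/2]$ and $F_2$ vanishes on $[\eta,\infty)$. The lattice $\cL/T$ has covolume $1/T$ and mesh $1/\ell$. The contribution of $F_1$ is therefore a Riemann sum, equal to
\[
\int_0^\infty\!\!\int_0^\infty F_1(a)\frac{W(b/a)^2}a\,db\,da+O_\eta(1/\ell)=\int_0^\infty F\cdot\int w^2+O(\eta)+O_\eta(1/\ell).
\]

The contribution of $F_2$ is $O(\sum|\xi|^{-1})$, where $\xi=(a,b)\in\cL$ satisfies $a>0$, $b/a\in V$ and $|\xi|\ll\eta T$. Let $\xi_0$ be a shortest vector of $\cL$. By Lemma \ref{lem:lattice}(ii) and dyadic summation, the points outside $\Z\xi_0$ contribute $O(\eta)$.

The multiples of $\xi_0$ occur only if $\pm\xi_0=\xi_{q,p}$ with $q\ge1$ and with slope $v\in V$. In that case $p,q$ are coprime, and the multiples contribute $O(\log T/(qG))$. Put $X=Nt(v)$. Then $g'(X)=vG/N=p/q-\alpha$, while $X\asymp N$, $G(X)\asymp G$ and $T(X)\asymp T$. So this contribution is $o(1)$ by (C2). We finish by letting $N\to\infty$ and then $\eta\to0$.
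\end{proof}

\subsection{The off-diagonal terms}

\begin{lem}\label{lem:off}
Under (C1), we have $\cE\to0$.
\end{lem}

A nonzero term of $\cE$ has $dN\ll a\ll T=NG$. If $G\to0$, there are no such terms for large $N$. We may therefore assume that $G\gg1$, so that $0\le\theta\le1/5$.

Choose $\chi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}\chi(2^{-j}a)=1$ for $a>0$. Let $\kappa$ run over the powers of two, and put
\[
Y=\kappa T,\qquad\delta=\frac{dN}Y=\frac d{\kappa G},\qquad\Lambda=\frac1Y\cL.
\]
Inserting $\chi(a/Y)$ and rescaling, we obtain
\begin{equation}\label{eq:blocks}
\cE=\sum_\kappa\cE_\kappa,\qquad\cE_\kappa=\frac1Y\sum_{d\ge1}E,\qquad
E=E(\kappa,d)=\sum_{z\in\Lambda}\Psi(z)e(Y\delta\phi(z)).
\end{equation}
Here $\Psi(a,b)=a^{-1}\chi(a)F(\kappa a)W(b/a)W((b+\delta)/a)$, and by \eqref{eq:Phi},
\[
\phi(a,b)=\frac{\Phi(a,b)-\Phi(a,b+\delta)}\delta=\int_0^1t\Bigl(\frac{b+y\delta}a\Bigr)dy.
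\]
Only terms with $\kappa\ll1$ and $\delta\ll1$ occur, and in particular $Y\gg N$. The amplitude $\Psi$ has bounded derivatives and is supported in a fixed compact rectangle $K\subset(0,\infty)^2$. The parameters of $\Lambda$ are
\begin{equation}\label{eq:parameters}
P=\kappa Y,\qquad\lambda=\frac\ell Y,\qquad h=\frac1{\kappa\ell}\le\frac NY\ll1.
\end{equation}
Thus the trivial bound is $E\ll P$. To improve on it, we first examine the third derivatives of $\phi$.

\begin{lem}\label{lem:cubic}
Let $u$ be a unit vector. If $\theta=0$, assume that $|u_2|\ge1/2$. For large $N$ we have $|\det\nabla^2\partial_u\phi|\gg1$ on $K$, uniformly in $u$ and $\delta$.
\end{lem}

\begin{proof}
By compactness, it suffices to show that the determinant is nonzero for the limit function
\[
\phi(a,b)=a^\Theta B(b),\qquad B(b)=\int_0^1(b+y\delta)^{-\Theta}\,dy,
\]
for all $a,b>0$ and $\delta\ge0$. If $\theta=0$, then $\Theta=1$ and the determinant is $-u_2^2B''(b)^2\ne0$.

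Let $\theta>0$, so that $1<\Theta<2$. Consider the binary cubic form $C(z)=\partial_z^3\phi(a,b)$. We have
\[
C(1,0)=\Theta(\Theta-1)(\Theta-2)a^{\Theta-3}B(b)<0,\qquad C(0,1)=a^\Theta B'''(b)<0.
\]
We claim that $C$ takes a positive value in the open positive quadrant. If $\delta=0$, then $\phi=(a/b)^\Theta$, and
\[
C(a,b/2)=\tfrac18\Theta(2-\Theta)(7-\Theta)(a/b)^\Theta>0.
\]
If $\delta>0$, then \eqref{eq:Phi}, with $\psi(v)=\Theta v^{-\Theta-1}$, gives
\[
\frac{d^2}{dy^2}\phi(ya,yb)=-\Theta\delta a^2(ya)^{\Theta-2}(yb+\delta)^{-\Theta-1}.
\]
This has a positive derivative in $y$, so $C(a,b)>0$. The claim follows.

The cubic polynomial $C(1,y)$ is thus positive near $-\infty$, negative at $0$, positive at some $y>0$, and negative near $+\infty$. It has three distinct real roots. A real linear change of variables therefore takes $C$ to $z_1z_2(z_1+z_2)$, whose Hessian determinant $-4(z_1^2+z_1z_2+z_2^2)$ vanishes only at the origin. Since $\nabla^2\partial_u\phi(a,b)=\frac16\nabla^2C(u)$, the lemma follows.
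\end{proof}

The next lemma treats lattices of small mesh.

\begin{lem}\label{lem:fine}
For large $N$ the following bounds hold.
\begin{enumerate}
\item[(i)] If $\theta>0$ and $h\le Y^{-1/3}$, then $E\ll P(\kappa\delta)^{-1/2}Y^{-1/6}$.
\item[(ii)] If $\theta=0$, then $E\ll P(\kappa\delta)^{-1/2}h^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cS$ be a nonempty set of points of $\Lambda$ of length at most $\rho$, where $\rho$ is smaller than a suitable constant. Suppose that the directions of all nonzero differences of points of $\cS$ are allowed in Lemma \ref{lem:cubic}. Put $U=\Psi e(Y\delta\phi)$. Then $|\cS|E=\sum_{z\in\Lambda}\sum_{y\in\cS}U(z+y)$, and only $O(P)$ points $z$ contribute. By Cauchy--Schwarz,
\[
|E|^2\ll\frac P{|\cS|^2}\sum_{y,y'\in\cS}|\Gamma(y-y')|,\qquad
\Gamma(\zeta)=\sum_{z\in\Lambda}U(z+\zeta)\overline{U(z)}.
\]
We have $\Gamma(0)\ll P$. For $\zeta\ne0$, the phase in $\Gamma(\zeta)$ is $R\varphi$, where
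\[
R=Y\delta|\zeta|,\qquad\varphi(z)=\frac{\phi(z+\zeta)-\phi(z)}{|\zeta|}.
\]
The function $\varphi$ differs from $\partial_{\zeta/|\zeta|}\phi$ by $O(\rho)$, as do its derivatives. So Lemma \ref{lem:hessian} applies, by Lemma \ref{lem:cubic}. Since $\lambda\le|\zeta|\le2\rho$, it follows from \eqref{eq:parameters} that $1/R\le\kappa h/\delta$ and $R/P\ll\rho/\kappa$. Hence
\begin{equation}\label{eq:AB}
|E|^2\ll P^2\Bigl(\frac1{|\cS|}+\frac\rho\kappa+\frac h\delta\Bigr).
\end{equation}

For (i), let $\cS$ consist of all points of $\Lambda$ of length at most $\rho=Y^{-1/3}$. Then $|\cS|\gg P\rho^2=\kappa Y^{1/3}$, and \eqref{eq:AB} gives the bound.

For (ii), we may assume that $h$ is small, since otherwise the trivial bound suffices. Choose $\zeta\in\Lambda$ within $h$ of $(0,3h)$. Then $|\zeta|\le4h$ and $\zeta_2\ge|\zeta|/2$. Apply \eqref{eq:AB} with $\cS=\{j\zeta:0\le j\le h^{-1/2}\}$ and $\rho=4h^{1/2}$.
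\end{proof}

When the mesh is large, we sum along the shortest vector instead.

\begin{lem}\label{lem:coarse}
Suppose that $G\to\infty$. If $N$ is large and $h>Y^{-1/3}$, then
\[
E\ll P\bigl(\kappa^{-1}Y^{-1/6}+\delta^{-1}Y^{-1/3}\log N\bigr).
\]
\end{lem}

\begin{proof}
Put $\varepsilon=\vartheta(N)\ge(\log N)^{-2}$. With $\vartheta$ evaluated at $Nt(v)$, we have $vt'(v)/t(v)=-1/(1-\vartheta)$, and so $v^2\psi(v)=vt(v)/(1-\vartheta)$. Therefore
\[
\omega(v):=-v\frac d{dv}\log\bigl(v^2\psi(v)\bigr)=\frac\vartheta{1-\vartheta}+\frac{D\vartheta}{(1-\vartheta)^2}.
\]
Lemma \ref{lem:hardy}(ii) shows that, uniformly on compact subsets of $(0,\infty)$, we have $\vartheta(Nt(v))\sim\varepsilon$ and
\begin{equation}\label{eq:omega}
\omega(v)\asymp\varepsilon,\qquad\omega'(v)=o(\varepsilon).
\end{equation}

Let $u$ be the unit vector along a shortest vector of $\Lambda$. The lattice points in $K$ lie on $O(1/h)$ segments in $K$ parallel to $u$. Fix one of them. For $(a,b)$ on it, put
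\[
b_1=b,\qquad b_2=b+\delta,\qquad v_i=b_i/a,\qquad\Delta_i=u_1b_i-u_2a.
\]
The $\Delta_i$ are constant along the segment. They satisfy $\Delta_2-\Delta_1=u_1\delta$ and $b_1\Delta_2-b_2\Delta_1=u_2a\delta$. Hence $\Delta=\max(|\Delta_1|,|\Delta_2|)$ satisfies $\delta\ll\Delta\ll1$. By \eqref{eq:Phi},
\[
\delta\,\partial_u^2\phi=a^{-3}\bigl(\psi(v_1)\Delta_1^2-\psi(v_2)\Delta_2^2\bigr).
\]
If $\Delta_1\Delta_2=0$, this has absolute value $\asymp\Delta^2$ along the whole segment. Otherwise its absolute value is $\asymp\Delta^2\min(1,|L|)$, where
\[
L=\log\frac{\psi(v_1)\Delta_1^2}{\psi(v_2)\Delta_2^2}
=2\log\Bigl|\frac{\Delta_1/b_1}{\Delta_2/b_2}\Bigr|+\int_{v_1}^{v_2}\omega(v)\frac{dv}v.
\]

Fix a small constant $c>0$. Suppose first that $|u_2|\le c\varepsilon$. Since $\Delta_i/b_i=u_1-u_2/v_i$, the first term of $L$ is $O(c\varepsilon\delta)$. The second is $\asymp\varepsilon\delta$. Thus $L\asymp\varepsilon\delta$ along the whole segment. Suppose next that $|u_2|>c\varepsilon$. We have
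\[
\partial_uL=-\bigl(2+\omega(v_1)\bigr)\frac{u_2\delta}{b_1b_2}+\bigl(\omega(v_2)-\omega(v_1)\bigr)\Bigl(\frac{u_2}{b_2}-\frac{u_1}a\Bigr).
\]
The last term is $o(\varepsilon\delta)$ by \eqref{eq:omega}. So $L$ is monotone along the segment, with $|\partial_uL|\gg\varepsilon\delta$.

Put $\nu=\delta^{-1}(\varepsilon Y)^{-1/3}\le\delta^{-1}Y^{-1/3}\log N$. We may assume that $\nu\le1$, as otherwise the lemma is trivial. In each of the cases above, after an interval of length $O(\nu)$ is removed, the segment splits into intervals on which
\[
|\delta\,\partial_u^2\phi|\asymp2^{-j}\Delta^2,\qquad j\ge0,\quad2^{-j}\gg\nu\varepsilon\delta,
\]
with at most two intervals for each $j$. Consecutive lattice points are $\lambda$ apart, so Lemma \ref{lem:vdc} applies with $H\ll1/\lambda$ and $\mu=Y\lambda^2\Delta^22^{-j}$. The sum over the segment is therefore
\[
\ll1+\frac\nu\lambda+Y^{1/2}+\frac1{\lambda(Y\delta^3\nu\varepsilon)^{1/2}}\ll Y^{1/2}+\frac\nu\lambda.
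\]
Summing over the segments gives $E\ll Y^{1/2}/h+P\nu$. Finally, $Y^{1/2}/h<Y^{5/6}=P\kappa^{-1}Y^{-1/6}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:off}]
In \eqref{eq:blocks} we have $P/Y=\kappa$ and $1\le d\ll\kappa G$. Over this range,
\[
\sum_d1\ll\kappa G,\qquad\sum_d\delta^{-1/2}\ll\kappa G,\qquad\sum_d\delta^{-1}\ll\kappa G\log N.
\]
If $G$ is bounded, then $\theta=0$, and Lemma \ref{lem:fine}(ii) gives
\[
\cE_\kappa\ll\kappa^{3/2}h^{1/4}=\kappa^{5/4}\ell^{-1/4}.
\]
Now suppose that $G\to\infty$. If $h>Y^{-1/3}$ or $\theta>0$, then Lemma \ref{lem:coarse} or Lemma \ref{lem:fine}(i) applies. As $Y\gg N$, either gives
\[
\cE_\kappa\ll\kappa GY^{-1/6}=\kappa^{5/6}(G^5/N)^{1/6}.
\]
In the remaining case $\theta=0$ and $h\le Y^{-1/3}$. Then $G=N^{o(1)}$, and Lemma \ref{lem:fine}(ii) gives
\[
\cE_\kappa\ll\kappa^{3/2}GN^{-1/12}.
\]
Since $\ell\to\infty$ and $G=o(N^{1/5})$, each bound sums to $o(1)$ over the powers of two $\kappa\ll1$.
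\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $\xi_k$ be the point $\xi_{k,r}$ with $r$ a nearest integer to $k\alpha$. The other values of $r$ have $|r-k\alpha|\ge1/2$, so the sum of $|\xi_{k,r}|^{-3/2}$ over them is $O(N^{-3/2})$. By \eqref{eq:poisson} and \eqref{eq:stationary},
\[
\frac{|S(k)|}N=m_k+O\bigl(|\xi_k|^{-3/2}+N^{-3/2}\bigr),\qquad m_k=\Bigl|\sum_rI_0(\xi_{k,r})\Bigr|.
\]
The points of $\cL$ are $\ell$-separated, so $\sum_{\xi\in\cL\setminus\{0\}}|\xi|^{-3}\ll\ell^{-3}$. Thus, for fixed $C$, the squares of the error terms with $1\le k\le CN$ sum to $o(1)$.

By \eqref{eq:split} and Lemmas \ref{lem:diag} and \ref{lem:off}, $\sum_{k\ge1}F(k/N)m_k^2$ has the required limit for every smooth $F$. In particular, $\sum_{1\le k\le CN}m_k^2=O_C(1)$. Cauchy--Schwarz now lets us replace $m_k$ by $|S(k)|/N$. The result extends to continuous $F$ by uniform approximation.
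\end{proof}

\section{The correlation in the bulk}\label{sec:bulk}

We next count the pairs in which both indices are comparable to $N$.

\begin{lem}\label{lem:bulk}
Assume (C1) and (C2). For every $s>0$ and every non-negative $w\in C_c^\infty((0,\infty))$,
\[
\lim_{N\to\infty}\frac1N\sum_{\substack{m\ne n\\\|x_m-x_n\|\le s/N}}w\Bigl(\frac mN\Bigr)w\Bigl(\frac nN\Bigr)=2s\Bigl(\int w\Bigr)^2.
\]
\end{lem}

\begin{proof}
Let $f$ be even, real and continuous, with $f(x)\ll(1+|x|)^{-2}$ and with $\widehat f$ compactly supported. By Poisson summation,
\[
\frac1N\sum_{m,n}w\Bigl(\frac mN\Bigr)w\Bigl(\frac nN\Bigr)\sum_{j\in\Z}f\bigl(N(x_m-x_n+j)\bigr)=\frac1{N^2}\sum_{k\in\Z}\widehat f\Bigl(\frac kN\Bigr)|S(k)|^2.
\]
By Proposition \ref{prop:mean}, the right side tends to $\widehat f(0)(\int w)^2+f(0)\int w^2$. The terms $m=n$ on the left tend to $f(0)\int w^2$. So the terms $m\ne n$ tend to $\int f\cdot(\int w)^2$.

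For each $\eta>0$, the Beurling--Selberg construction (see \cite{Vaaler}) gives functions $f_\pm$ of this kind with $f_-\le1_{[-s,s]}\le f_+$ and $\int f_\pm=2s\pm\eta$. The lemma follows on letting $\eta\to0$.
\end{proof}

\section{Small indices}\label{sec:small}

The remaining pairs are handled by the dyadic Cauchy--Schwarz argument of \cite[Lemma 5.2]{Yesha}, in the form used in \cite{TZZ}.

\begin{lem}\label{lem:small}
Assume (C1) and (C2). For $0<\eta<1$ and $N>4s$,
\[
\#\Bigl\{(m,n)\in\mathbb N^2:\ m\le N,\ n\le\eta N,\ \|x_m-x_n\|\le\frac sN\Bigr\}\ll\eta^{1/2}N,
\]
with an implied constant independent of $\eta$.
\end{lem}

\begin{proof}
There are $O(M)$ pairs $M/2<m,n\le M$ with $\|x_m-x_n\|\le2s/M$. This follows from Lemma \ref{lem:bulk} for large $M$, and it is trivial for bounded $M$. For $M\le N$ and $y\in\R/\Z$, let
\[
Z_M(y)=\#\{M/2<n\le M:\ \|x_n-y\|\le s/N\}.
\]
Expanding the square, we obtain $\|Z_M\|_2^2\ll M/N$. If $\|x_m-x_n\|\le s/N$, then the set of $y$ within $s/N$ of both points has measure at least $s/N$. Hence the count in the lemma is at most
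\[
\frac Ns\sum_{i,j\ge0}\|Z_{N/2^i}\|_2\,\|Z_{\eta N/2^j}\|_2\ll\eta^{1/2}N.\qedhere
\]
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

For an integer $M>2L>0$, let $Z_{M,L}(y)$ be the number of $n\le M$ with $x_n\in[y,y+L/M)$ modulo one. Expanding the square gives the familiar identity
\[
\|Z_{M,L}-L\|_2^2=L-L^2+\int_0^LR_M(s)\,ds.
\]
By dominated convergence, a sequence with PPC therefore satisfies
\begin{equation}\label{eq:variance}
\lim_{M\to\infty}\|Z_{M,L}-L\|_2^2=L\qquad\text{for every }L>0.
\end{equation}
For very small perturbations, this variance is too small.

\begin{lem}\label{lem:tiny}
No sequence of the form $x_n=\alpha n+c+O(1/n)$ has PPC.
\end{lem}

\begin{proof}
We may take $c=0$. If $\alpha$ is rational, then the terms with $N/2<n\le N$ lie within $O(1/N)$ of a fixed finite subset of $\R/\Z$. So $R_N(s)\gg N$ for large fixed $s$.

Suppose that $\alpha$ is irrational and that PPC holds. There is $C\ge1$ such that $|x_n-np/q|\le C/n$ for every convergent $p/q$ of $\alpha$ and all $n\le q$. Put
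\[
U_M(y)=\#\{n\le M:\ \|x_n-y\|\le2C/M\}.
\]
By PPC, $\|U_M\|_2\ll1$ uniformly for $M\ge1$.

Fix $L=2^j$ with $j\ge1$, and let $q>L^2$. The arc $J=[y,y+L/q)$ contains exactly $L$ of the points $np/q$ with $1\le n\le q$. We compare this count with $Z_{q,L}(y)$.

Let $M=q/2^i$ with $0\le i<2j$, and let $M/2<n\le M$. If exactly one of $x_n$ and $np/q$ lies in $J$, then $x_n$ is within $2C/M$ of an endpoint of $J$. So these $n$ change the count by at most $U_M(y)+U_M(y+L/q)$.

There remain the indices $n\le q/L^2$. At most $U_{q/L^2}(y)$ of them have $x_n\in J$. The number of them with $np/q\in J$ is at most $L$ and has mean at most $1/L$, so its mean square is at most $1$.

Altogether $\|Z_{q,L}-L\|_2\ll j$. Letting $q\to\infty$ in \eqref{eq:variance} gives $2^j\ll j^2$, which is false for large $j$.
\end{proof}

For larger perturbations, the failure of either condition makes the variance too large.

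\begin{lem}\label{lem:nec}
Let $g$ be as in Theorem \ref{thm:main}, with $T(x)\to\infty$. If $\alpha n+g(n)$ has PPC, then (C1) and (C2) hold.
\end{lem}

\begin{proof}
We use the notation of Section \ref{sub:phase}. Let $S_M(k)=\sum_{n\le M}e(kx_n)$. By Parseval's identity,
\[
\|Z_{M,L}-L\|_2^2=\sum_{k\ne0}\frac{\sin^2(\pi kL/M)}{\pi^2k^2}|S_M(k)|^2\gg\frac{L^2}{M^2}\sum_{1\le k\le M/(2L)}|S_M(k)|^2.
\]
Put $H=N/\sqrt T=o(N)$. Since $L$ in \eqref{eq:variance} is arbitrary, we get $\sum_{1\le k\le H}|S_M(k)|^2=o(N^2)$, uniformly for $M\asymp N$. We also have $S(k)=-\int w'(t)S_{\lfloor Nt\rfloor}(k)\,dt$. By Minkowski's inequality,
\[
\sum_{1\le k\le H}|S(k)|^2=o(N^2).
\]

Suppose that $k\ge1$ and $|\xi_{k,r}|\le\sqrt T$. Then $k\le H$. Since $\sqrt T=o(N)$, the integer $r$ is the nearest one to $k\alpha$, and $I_0(\xi_{k,r'})=0$ for all $r'\ne r$. Hence $|S(k)|/N=|I(\xi_{k,r})|+O(N^{-3/2})$ by \eqref{eq:poisson} and \eqref{eq:stationary}. We conclude that, for every $w$,
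\begin{equation}\label{eq:low}
\sum_{\substack{\xi=(a,b)\in\cL\\a>0,\ |\xi|\le\sqrt T}}|I(\xi)|^2\to0.
\end{equation}

If (C1) fails, then along some sequence $N\to\infty$ there are bounded points $\xi=(a,b)\in\cL$ with $a>0$. Take a nonzero $w\ge0$ supported in a sufficiently short interval. The phase $a\gamma(t)-bt$ then varies by less than $1/10$ on the support of $w$. So $|I(\xi)|\gg1$, contrary to \eqref{eq:low}. Thus (C1) holds.

If (C2) fails, then along some sequence of real $N\to\infty$ we have $\alpha+g'(N)=p/q$ and $qG\ll\log T$. Here $\xi_{q,p}=(qG,qG)$, and $qG\to\infty$ by \eqref{eq:ell}. Choose $w$ with $w(1)=1$. Since $t(1)=1$, \eqref{eq:stationary} gives $|I(j\xi_{q,p})|^2\gg1/(jqG)$ for all $j\ge1$. The sum in \eqref{eq:low} is therefore
\[
\gg\sum_{1\le j\le\sqrt T/(2qG)}\frac1{jqG}\gg\frac{\log T}{qG}\gg1,
\]
which is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

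\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $T$ has a limit in $[0,\infty]$. If the limit is finite, then (C1) fails. In that case $g(x)=c+O(1/x)$, so PPC also fails, by Lemma \ref{lem:tiny}. We may thus assume that $T(x)\to\infty$, and necessity is then Lemma \ref{lem:nec}.

Conversely, assume (C1) and (C2), and let $0<\eta<1$. Choose non-negative $w_\pm\in C_c^\infty((0,\infty))$ with
\[
w_-\le1_{(0,1]},\quad\int w_-\ge1-\eta,\qquad w_+\ge1_{[\eta,1]},\quad\int w_+\le1.
\]
Lemmas \ref{lem:bulk} and \ref{lem:small} give
\[
2s(1-\eta)^2\le\liminf_{N\to\infty}R_N(s)\le\limsup_{N\to\infty}R_N(s)\le2s+O(\eta^{1/2}).
\]
Letting $\eta\to0$ proves PPC.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
(i) The ratio $G(x)/\log x$ has a limit in $[0,\infty]$, which is nonzero exactly when $|g(x)|\gg(\log x)^2$. Suppose it is nonzero. Then (C1) is immediate, and $\log T(x)\ll G(x)$. The fractions in (C2) tend to $\alpha$ and differ from it, so $q\to\infty$. Hence (C2) holds.

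Suppose the limit is zero. We may assume that $T(x)\to\infty$, since otherwise PPC fails for all $\alpha$. Then $G(x)/\log T(x)\to0$: this is clear where $G\le1$, and elsewhere $T(x)\ge x$. For large $m$, the function $g'$ is strictly monotone on $(m,\infty)$ and tends to zero. Therefore
\[
\{p/q-g'(x):\ p/q\in\mathbb Q,\ x>m,\ qG(x)<\log T(x)\}
\]
is open, and its closure contains every rational. The intersection of these sets over large integers $m$ is residual, and (C2) fails for every $\alpha$ in it.

(ii) The first assertion is Lemma \ref{lem:tiny}. If $g$ is not of that form, then $T(x)\to\infty$. For badly approximable $\alpha$,
\[
qG(x)+x\|q\alpha\|\ge2\sqrt{T(x)\,q\|q\alpha\|}\gg\sqrt{T(x)},
\]
which proves (C1). If $\alpha+g'(x)=p/q$, then $x\|q\alpha\|\le qG(x)$. So $qG(x)\gg\sqrt{T(x)}$, which proves (C2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Part (i) follows from Corollary \ref{cor:thresholds}(i).

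(ii) Here $G(x)\asymp x^{-\sigma}$. Taking $x=q^{1/\sigma}$ shows that (C1) implies $q^{1/\sigma}\|q\alpha\|\to\infty$. Conversely, assume this limit, so that $\alpha$ is irrational. If $qx^{-\sigma}+x\|q\alpha\|$ stayed bounded along a sequence with $x\to\infty$, we would have $q\to\infty$ and $q^{1/\sigma}\|q\alpha\|\ll1$, which is impossible. So (C1) holds.

Condition (C2) says that $x^\sigma\log x=o(q)$, or equivalently that $x^\sigma=o(q/\log q)$, when $p/q-\alpha=-\sigma\beta x^{-1-\sigma}$. Eliminating $x$ gives the second stated condition.

(iii) Here $G(x)\asymp(\log x)^{A-1}\gg1$, so (C1) holds for every irrational $\alpha$. If $p/q-\alpha=g'(x)$, then $p/q-\alpha$ has the sign of $\beta$, and
\[
\log T(x)\sim\log x\sim\log\frac1{|\alpha-p/q|}.
\]
Thus (C2) is the stated condition.
\end{proof}

\end{document}
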